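\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Strong hyperbolicity of systems with a transversal propagation cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

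\begin{document}
\maketitle

\begin{abstract}
We prove that a transversally strictly hyperbolic system is strongly hyperbolic whenever its propagation cone is compatible with the manifold $\Sigma$ of multiple characteristics. This removes the additional hypothesis from a theorem of Nishitani, as he expected. The loss of derivatives does not depend on the lower order term. The result comes from a criterion which needs neither smoothness of $\Sigma$ nor separation of the eigenvalues: it is enough to have a bounded symmetrizer whose gradient is $O(1/|f|)$, where $f$ is a microlocal time function. Examples show that the cone cannot be allowed to touch $\Sigma$, that the loss can be arbitrarily large, and that the rate $1/|f|$ is optimal.
\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem for
\begin{equation}
L=D_t-\sum_{j=1}^dA_j(t,x)D_{x_j}=D_t-A(t,x,D_x),\qquad D=-i\D,
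\end{equation}
where the $A_j$ are $m\times m$ matrices, $C^\infty$ near the origin of $\RR^{1+d}$.

\begin{defi}\label{def:wp}
The Cauchy problem for $L+B$ is \emph{$C^\infty$ well-posed} near the origin if the origin has a neighborhood $\omega$ with the following property. For small $|\bar t|$ and every $f\in C_0^\infty(\omega)$ vanishing in $t<\bar t$, exactly one $u\in C^\infty(\omega)$ vanishing in $t<\bar t$ solves $(L+B)u=f$. We call $L$ \emph{strongly hyperbolic} if this holds for every smooth matrix $B(t,x)$.

We say that $L$ is strongly hyperbolic \emph{with loss $\nu\ge0$} if, for every $B$, one can choose a bounded $\omega$ so that all $f\in C_0^\infty(\RR^{1+d})$ vanishing in $t<\bar t$ are admitted and, for each $s\ge0$, the solution has an extension satisfying
\[
\|u\|_{L^2(\RR;H^s)}\le C_s\|f\|_{L^2(\RR;H^{s+\nu})}.
\]
\end{defi}

The system is \emph{uniformly symmetrizable} if for $(t,x)$ near the origin there are hermitian matrices $S(t,x,\xi)$, of no prescribed regularity, with $C^{-1}\le S\le C$ and $SA$ hermitian. Put $h=\det L$ and $\Sigma=\{h=dh=0\}\subset T^*\RR^{1+d}\setminus0$. At a characteristic point $\rho$ let $h_\rho$ be the lowest order term of the Taylor expansion of $h$. Let $\Gamma(h_\rho)$ be the component of $\theta=\D/\D\tau=-H_t$ in $\{h_\rho\ne0\}$. The \emph{propagation cone} is
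\[
C(h_\rho)=\{v\mid \sigma(v,v')\le0\ \text{for all }v'\in\Gamma(h_\rho)\},\qquad \sigma=d\tau\wedge dt+d\xi\wedge dx .
\]

\begin{defi}[\cite{MN,Ni}]
$L$ is \emph{transversally strictly hyperbolic} if the eigenvalues of $A$ are real and semisimple, $\Sigma$ is a smooth manifold on which $\dim\operatorname{Ker}L$ is locally constant, and for each $\rho\in\Sigma$ the polynomial $h_\rho$ is strictly hyperbolic with respect to $\theta$ modulo $T_\rho\Sigma$. The propagation cone is \emph{compatible} with $\Sigma$ if on each component of $\Sigma$ either $C(h_\rho)\subset T_\rho\Sigma$ everywhere or $C(h_\rho)\cap T_\rho\Sigma=\{0\}$ everywhere.
\end{defi}

Such systems are uniformly symmetrizable \cite[Lemma 1.5]{Ni}. A Lipschitz symmetrizer would give $L^2$ well-posedness \cite{Me}, and a log-Lipschitz one a finite loss \cite{CDFM}. Here, however, there may be no continuous symmetrizer, and the problem may be ill-posed \cite{Me,Ni}. The first kind of compatibility means that $\Sigma$ is involutive, and that case was settled by M\'etivier and Nishitani \cite{MN}. For the second kind one has the following result.

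\begin{theo}[{\cite[Theorem 2.7]{Ni}}]\label{thm:Ni}
A transversally strictly hyperbolic system is strongly hyperbolic if at each $\rho\in\Sigma$ over the origin there is a hyperplane $H$ with
\begin{equation}\label{eq:Ni}
C(h_\rho)\cap H=\{0\},\qquad H\supset T_\rho\Sigma+\RR H_t\supset H^\sigma .
\end{equation}
\end{theo}

Without its last inclusion, \eqref{eq:Ni} amounts to $C(h_\rho)\cap T_\rho\Sigma=\{0\}$. In \cite[Remark 2.15]{Ni} it is expected that this inclusion is superfluous.

In Section \ref{sec:wp} we prove that it is, and that the loss is independent of $B$ (Theorem \ref{thm:compatible}). We deduce this from Theorem \ref{thm:general}, where the structure of $\Sigma$ is replaced by a bound on the gradient of a symmetrizer. Section \ref{sec:sharp} disproves three natural strengthenings. There is no universal bound for the loss, even if $\Sigma$ is symplectic (Theorem \ref{thm:loss}). Well-posedness can fail when $T_\rho\Sigma$ meets the cone in a single boundary ray (Theorem \ref{thm:touch}). Finally, the bound on the gradient cannot be relaxed by any factor tending to infinity (Theorem \ref{thm:rate}).

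For scalar operators whose lower order terms obey the Ivrii--Petkov conditions, transversal cones are treated by Kajitani, Nishitani and Wakabayashi \cite{KNW}; see the account in \cite{BN}, and also \cite{KWY,NiG}. We have not examined whether the transversal case of Theorem \ref{thm:compatible} could be reached from those works through the cofactor matrix. That route relies on nondegeneracy of $\det L$, which Theorem \ref{thm:general} does not assume.

Several ideas below are borrowed. The weight $f+(f^2+\kappa^2)^{1/2}$ comes from the theory of effectively hyperbolic operators \cite{KN,NiG}. Energies built on wave packets are used in \cite{Me}, and symbols shifted into the complex domain are symmetrized in \cite{CNR}. The main new step is Lemma \ref{lem:Q}, which symmetrizes the shifted symbol with a gradient small enough for the weight to absorb.

\section{Compatible cones and singular symmetrizers}\label{sec:wp}

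\begin{theo}\label{thm:compatible}
Let $L$ be transversally strictly hyperbolic. Assume that at each $\rho\in\Sigma$ over the origin either $C(h_\rho)\cap T_\rho\Sigma=\{0\}$, or $C(h_{\rho'})\subset T_{\rho'}\Sigma$ for all $\rho'\in\Sigma$ near $\rho$. Then $L$ is strongly hyperbolic with some finite loss $\nu$. In particular this holds whenever the propagation cone is compatible with $\Sigma$.
\end{theo}

In the rest of this section $L$ is uniformly symmetrizable. We write $X=(x,\xi)$, $Y=(t,x,\xi)$, and $\re M=(M+M^*)/2$ for matrices. Let $\rho=(0,0,\bar\tau,\bar\xi)$ be a characteristic point of multiplicity $r$, and put $\bar X=(0,\bar\xi)$, $\bar Y=(0,\bar X)$. Near $\bar Y$ let $\Pi(Y)$ be the spectral projection of $A$ for the eigenvalues close to $\bar\tau$. Write $\Pi=GJ$ with smooth matrices $G$, $J$ such that $JG=I_r$, and set
\[
a=JAG,\qquad \ell=\tau-a,\qquad \mu=r^{-1}\operatorname{tr}a .
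\]
Then $\ell(\rho)=0$, the eigenvalues of $a$ are real and semisimple, and
\begin{equation}\label{eq:res}
|(z-a)^{-1}|\le C/\operatorname{dist}(z,\operatorname{spec}a).
\end{equation}
The cone $\Gamma=\Gamma(h_\rho)$ consists of those $v$ for which all eigenvalues of $d\ell(\rho)v$ are positive. It is open and convex by G{\aa}rding's theorem. A smooth real function $f(Y)$ is a \emph{time function} at $\rho$ if $-H_f(\rho)\in\Gamma$; it need not vanish at $\bar Y$. For instance, $t$ is a time function. Note that
\[
d\ell(-H_f)=\{\ell,f\}=\D_tf-\{a,f\},\qquad \{a,f\}=\D_\xi a\cdot\D_xf-\D_xa\cdot\D_\xi f .
\]

\begin{defi}
We consider two conditions at $\rho$.
\begin{itemize}
\item[(S)] There are time functions $f_1,\dots,f_k$ at $\rho$ and a locally Lipschitz hermitian matrix $S(Y)$, defined near $\bar Y$ where $f_1\cdots f_k\ne0$, such that
\[
C^{-1}\le S\le C,\qquad Sa=a^*S,\qquad |\nabla S|\le C\sum_{j=1}^k\frac1{|f_j|}.
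\]
\item[(I)] There is a manifold $\Sigma'\ni\bar Y$ on which $a=\mu I$, such that $\{Y\in\Sigma',\ \tau=\mu(Y)\}$ is involutive and the eigenvalues of $a$ satisfy
\begin{equation}\label{eq:gap}
|\lambda_i(Y)-\lambda_j(Y)|\ge c\operatorname{dist}(Y,\Sigma'),\qquad i\ne j .
\end{equation}
\end{itemize}
\end{defi}

If $A$ itself has a symmetrizer $S$ with the bounds in (S), then $G^*SG$ serves for $a$.

\begin{theo}\label{thm:general}
Let $L$ be uniformly symmetrizable, and assume that {\rm(S)} or {\rm(I)} holds at each characteristic point over the origin. Then $L$ is strongly hyperbolic with some finite loss $\nu$.
\end{theo}

The following lemma is a convenient way to check (S).

\begin{lem}\label{lem:gap}
Condition {\rm(S)} holds if, for some time functions $f_1,\dots,f_k$, any two distinct eigenvalues of $a(Y)$ differ by at least $c\min_j|f_j(Y)|$.
\end{lem}

\begin{proof}
Where $\delta=\min|f_j|>0$ the multiplicities are locally constant. The eigenprojections $\Pi_\lambda$ are integrals of the resolvent over circles of radius $c\delta/2$. By \eqref{eq:res}, $|\Pi_\lambda|\le C$ and $|\nabla\Pi_\lambda|\le C/\delta$. Take $S=\sum\Pi_\lambda^*\Pi_\lambda$.
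\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compatible} from Theorem \ref{thm:general}]
At a simple characteristic (S) holds with $S=1$ and $f_1=t$. Near $\rho\in\Sigma$ the hypotheses give $\Sigma=\{Y\in\Sigma',\ \tau=\mu(Y)\}$, where $\Sigma'$ is a manifold on which $a=\mu I$. If $Y'\in\Sigma'$ is nearest to $Y$, then
\[
(a-\mu)(Y)=d(a-\mu)(Y')(Y-Y')+O(|Y-Y'|^2).
\]
The linear term has simple eigenvalues by transversal strict hyperbolicity. Compactness of the set of unit normals gives \eqref{eq:gap}.

If $C(h_{\rho'})\subset T_{\rho'}\Sigma$ near $\rho$, then $\Sigma$ is involutive there \cite[Lemma 2.5]{Ni}, so (I) holds. If $C(h_\rho)\cap T_\rho\Sigma=\{0\}$, there is $v\in\Gamma\cap(T_\rho\Sigma)^\sigma$ with $dt(v)=0$ \cite[Lemma 2.6]{Ni}. Let $b_j(Y)$ be defining functions of $\Sigma'$. The space $(T_\rho\Sigma)^\sigma$ is spanned by $H_{\tau-\mu}$ and the $H_{b_j}$, so $v=-H_f(\rho)$ for a linear combination $f$ of the $b_j$. This $f$ is a time function with $|f|\le C\operatorname{dist}(Y,\Sigma')$, and Lemma \ref{lem:gap} applies.
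\end{proof}

We now prove Theorem \ref{thm:general}.

\subsection{The shifted symbol}

Let $\cK\subset\Gamma$ be compact, and let $\ell_1\le\dots\le\ell_r$ be the eigenvalues of $\ell$. The first lemma is a form of the microhyperbolicity of smooth hyperbolic symbols, which goes back to Bronshtein and Wakabayashi. We prove the version we need.

\begin{lem}\label{lem:mono}
There are $c_0,C>0$ such that for $Z$ near $\rho$, $v\in\cK$ and small $\beta>0$,
\[
{\rm(i)}\ \ \ell_j(Z+\beta v)\ge\ell_j(Z)+c_0\beta,\qquad
{\rm(ii)}\ \ \big|\big(\ell(Z)-i\beta\,d\ell(Z)v\big)^{-1}\big|\le C/\beta .
\]
\end{lem}

\begin{proof}
Choose $c_0$ with $\cK-c_0\theta\subset\Gamma$, and let $v\in\cK\cup(\cK-c_0\theta)$. Put $\ell(z)=\ell(Z+zv)$ and $q(z)=\det\ell(z)$. Since $\ell(\rho+zv)=z\,d\ell(\rho)v+O(z^2)$, we can fix a small $z_*>0$ such that, for all $Z$ near $\rho$,
\[
\ell_j(-z_*)<0<\ell_j(z_*),\qquad q^{(r)}\ge c>0\ \text{ on }[-z_*,z_*].
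\]
By Rolle's theorem $q$ has at most $r$ zeros in this interval, counted with multiplicity. Each $\ell_j$ has a zero there. Where $n$ of the $\ell_j$ vanish, $\ell$ has a kernel of dimension $n$, so $q$ vanishes to order at least $n$. Hence each $\ell_j$ has exactly one zero $z_j$, and $q(z)=e(z)\prod(z-z_j)$. The divided difference $e$ is an average of $q^{(r)}/r!$, so $e\ge c/r!$ and $|e'|\le C$.

Apply this at the point $Z-\ell_j(Z)\theta$. It shows that $\ell_j(Z+zv)-\ell_j(Z)$ vanishes only at $z=0$ and is positive for $0<z\le z_*$. Using $v-c_0\theta$ in place of $v$ gives (i).

By (i), the set of $z\in[0,\beta]$ with $|\ell_j(z)|<c_0\beta/(4r)$ has measure at most $\beta/(2r)$. So \eqref{eq:res} gives $z'\in[0,\beta]$ with $|\ell(z')^{-1}|\le C/\beta$. The matrix
\[
F(\zeta)=\ell(z')^{-1}\big(\ell(0)+\beta\zeta\,\ell'(0)\big)
\]
is bounded for $|\zeta|\le1$. For real $\zeta\in[-1,1]$ it equals $\ell(z')^{-1}\ell(\beta\zeta)+O(\beta)$, whence
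\[
\det F(\zeta)=\prod_{j=1}^r\frac{\beta\zeta-z_j}{z'-z_j}+O(\beta).
\]
The determinant and the product are polynomials of degree at most $r$, so this estimate also holds at $\zeta=-i$. There the product has modulus at least $2^{-r/2}$. Thus $F(-i)^{-1}$ is bounded for small $\beta$, which proves (ii).
\end{proof}

A symmetrizer $S$ of $a$ need not make $\re(S\,d\ell\,v)$ positive. We correct this with a compensating matrix of Kawashima's type.

\begin{lem}\label{lem:R}
Let $Y$ be near $\bar Y$ and $0<\delta\le1$. On the ball of radius $\delta$ about $Y$, let $S$ be a hermitian symmetrizer of $a$ with $C^{-1}\le S\le C$ and Lipschitz constant $C/\delta$. Let $v\in\cK$ and $b=d\ell(Y)v$. Then there is a hermitian matrix $R$ with
\[
|R|\le C'/\delta,\qquad \re\big(S(Y)b+iRa(Y)\big)\ge c',
\]
where $c',C'>0$ do not depend on $Y$, $\delta$, $v$.
\end{lem}

\begin{proof}
After conjugation by the constant matrix $S(Y)^{1/2}$ we may assume that $S(Y)=I$ and $a(Y)$ is hermitian. Let $\eta>0$ be a small constant. The intervals $(\eta z,z/\eta)$ with $z=\eta^{2n}\delta$, $1\le n\le r^2$, are disjoint, so one of them contains no difference of eigenvalues of $a(Y)$. For this $z$ the eigenvalues fall into clusters of diameter at most $\eta z$, with mutual distances at least $z/\eta$.

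We claim that $\re b\ge c_0/4$ on the spectral subspace $E_0$ of each cluster. Take $\tau$ in the cluster and put $Z=(Y,\tau)$. Let $E_-$ be the spectral subspace where $\ell(Z)\le-z/\eta$. Consider the hermitian matrix
\[
H=\big(S\,(\ell-c_0z/2)\big)(Z+zv).
\]
If $\eta<c_0/2$, Lemma \ref{lem:mono}(i) shows that $H$ has at most $\dim E_-$ negative eigenvalues. Let $e_j$ be an orthonormal eigenbasis of $\ell(Z)$, with eigenvalues $\ell_j$. Since $S=I+O(\eta^2)$ at $Z+zv$ and $z\le\eta^2$,
\[
He_j=\ell_je_j+z(b-c_0/2)e_j+O\big(\eta^2(|\ell_j|+z)\big).
\]
For $e_j\in E_-$ this is $\ell_je_j+O(\eta|\ell_j|)$. As $H$ is hermitian, its entries on $E_-$ are $\ell_j\delta_{ij}+O(\eta\min(|\ell_i|,|\ell_j|))$. Hence $H\le-z/(2\eta)$ on $E_-$. For a unit vector $w\in E_0$ we have $Hw=z(b-c_0/2)w+O(\eta z)$. If $\re\lr{bw,w}<c_0/4$, then for $y\in E_-$ and $\alpha\in\mathbb C$,
\[
\lr{H(\alpha w+y),\alpha w+y}\le z\Big(-\frac{c_0}8|\alpha|^2+C|\alpha||y|-\frac{|y|^2}{2\eta}\Big).
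\]
For small $\eta$ this makes $H$ negative definite on $E_-\oplus\mathbb Cw$, a contradiction. The claim follows.

Let $\lambda_j$ be the eigenvalues of $a(Y)$. In the basis $e_j$, put $R_{jk}=2i(\re b)_{jk}/(\lambda_k-\lambda_j)$ if $\lambda_j$ and $\lambda_k$ lie in different clusters, and $R_{jk}=0$ otherwise. Then $R$ is hermitian, $|R|\le C\eta/z\le C'/\delta$, and $\re(b+iRa)$ is the block diagonal part of $\re b$.
\end{proof}

Assume (S). Let $f_1,\dots,f_n$ be the time functions in (S), followed by some further ones. For $\kappa>0$ put
\[
\phi=\sum_{j=1}^n\arsinh\frac{f_j}\kappa,\qquad \delta_j=(f_j^2+\kappa^2)^{1/2},\qquad \frac1\delta=\sum_{j=1}^n\frac1{\delta_j},
\]
\begin{equation}\label{eq:M}
M=i\big(a+\kappa^2\nabla_X\phi\cdot\nabla_Xa\big)-\kappa^2\{\ell,\phi\}.
\end{equation}

\begin{lem}\label{lem:Q}
There are a neighborhood $V$ of $\bar Y$ and constants $c,C>0$ such that for every small $\kappa$ there is a Lipschitz hermitian matrix $Q$ on $V$ with
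\begin{equation}\label{eq:Q}
C^{-1}\le Q\le C,\qquad |\nabla Q|\le C/\delta,\qquad \re(QM)\le-c\kappa^2/\delta .
\end{equation}
The same $V$ works if constants of modulus at most $1$ are added to $f_{k+1},\dots,f_n$.
\end{lem}

\begin{proof}
Take $\cK$ convex and containing $\theta$ and neighborhoods of the vectors $-H_{f_j}(\rho)$. Put
\[
\beta=\frac{\kappa^2}\delta,\qquad v=-\sum_j\frac{\delta}{\delta_j}H_{f_j}\in\cK,\qquad b=d\ell\,v,\qquad Y^*=Y+\kappa^2(0,\nabla_X\phi).
\]
Then $\beta\le n\kappa\le n^2\delta$, $|Y^*-Y|\le C\beta$ and $|\nabla b|\le C/\delta$. The functions $\delta$, $\beta$, $\beta b$ and $Y^*$ are Lipschitz uniformly in $\kappa$. By Taylor's formula,
\[
M=M_0+O(\kappa\beta),\qquad M_0=ia(Y^*)-\beta b,
\]
so it suffices to treat $M_0$.

For a small constant $\eta_1$, the balls $|Y-Y_0|\le\eta_1\delta(Y_0)$ admit a partition of unity with bounded overlap and gradients $O(1/\delta)$ \cite[Theorem 1.4.10]{Ho}. The first and last conditions in \eqref{eq:Q} are convex in $Q$. It therefore suffices to construct $Q$ on each ball, with uniform constants. Write $\delta_0$, $\beta_0$ for the values at $Y_0$. We distinguish two cases using a small constant $\eta_0$, which is fixed before $\eta_1$.

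\emph{Case $\beta_0\le\eta_0\delta_0$.} Here $\kappa^2\le\eta_0\delta_0^2$, so $|f_j|\ge\delta_0/2$ on a ball of radius $c_1\delta_0$ about $Y_0$, with $c_1$ independent of $\eta_0,\eta_1$. Lemma \ref{lem:R} applies on that ball, with the vector $v(Y_0)$, and gives a matrix $R$. Put
\[
Q(Y)=S(Y^*)-\beta(Y)R .
\]
We have $|Y^*-Y_0|\le C(\eta_0+\eta_1)\delta_0$ and $|\beta R|\le C\eta_0$, which give the first two bounds in \eqref{eq:Q}. Since $Sa$ is hermitian,
\[
\re(QM_0)=-\beta\re\big(S(Y^*)b+iRa(Y^*)-\beta Rb\big)\le-\beta\big(c'-C(\eta_0+\eta_1)\big).
\]
This is the third bound when $\eta_0$ and $\eta_1$ are small.

\emph{Case $\beta_0>\eta_0\delta_0$.} Put $M_1=ia(Y_0^*)-\beta_0\,d\ell(Y_0^*)v(Y_0)$. On the ball, $|M_0-M_1|\le C(\eta_1/\eta_0+\kappa)\beta_0$. For $z=\alpha+i\tau$ with $\alpha\ge0$,
\[
z-M_1=i\big(\ell(Y_0^*,\tau)-i(\alpha+\beta_0)\,d\ell(Y_0^*)v'\big),\qquad v'=\frac{\alpha\theta+\beta_0v(Y_0)}{\alpha+\beta_0}\in\cK .
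\]
Lemma \ref{lem:mono}(ii) gives $|(z-M_1)^{-1}|\le C/(\alpha+\beta_0)$ for $z$ in a fixed neighborhood of $i\bar\tau$. Outside that neighborhood the same bound holds because $M_1-i\bar\tau$ is small when $V$ and $\kappa$ are small. A Neumann series now gives
\[
|(z-M_1)^{-1}|\le\frac{C}{\re z+c\beta_0}\qquad\text{for }\re z>-c\beta_0 .
\]
The Kreiss matrix theorem \cite[Section 2.3]{KL} states that a bound $|(z-F)^{-1}|\le C/\re z$ for $\re z>0$ yields a hermitian $Q$ with $C'^{-1}\le Q\le C'$ and $\re(QF)\le0$, where $C'$ depends only on $C$ and the size of $F$. Apply it to $F=M_1+c\beta_0$. The resulting constant matrix $Q$ satisfies \eqref{eq:Q} on the ball if $\eta_1/\eta_0$ and $\kappa$ are small.

The choice of $V$ involved only (S), $\cK$ and the differentials $df_j$. This proves the last assertion.
\end{proof}

\subsection{Microlocal energies}

We write $\Op(p)=p^w(x,\eps D_x)$ for the semiclassical Weyl quantization, $S(1)$ for the symbols with all derivatives bounded, and $\|\cdot\|$ for the $L^2(\RR^d)$ norm; see \cite{Zw} for the calculus. The transform
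\[
\cT w(x,\xi)=2^{-d/2}(\pi\eps)^{-3d/4}\int e^{i(x-y)\cdot\xi/\eps-|x-y|^2/(2\eps)}w(y)\,dy
\]
is an isometry from $L^2(\RR^d)$ into $L^2(\RR^{2d})$. Put $U=\cT w$, $U_j=\cT((y_j-x_j)w)$ and
\[
\cM_KU(X)=\eps^{-d}\int\lr{(X-X')/\sqrt\eps}^{-K}|U(X')|\,dX' .
\]

\begin{lem}\label{lem:FBI}
If $p$ has bounded derivatives of all orders $\ge n$ and vanishes to order $n$ at $X$, then for every $K$,
\begin{equation}\label{eq:FBI0}
|\cT\Op(p)w(X)|\le C_K\eps^{n/2}\cM_KU(X).
\end{equation}
For $p\in S(1)$,
\begin{equation}\label{eq:FBI1}
\cT\Op(p)w=pU+\sum_j\big((\D_{x_j}-i\D_{\xi_j})p\big)U_j+O(\eps\cM_KU).
\end{equation}
For a compactly supported Lipschitz matrix $F$,
\begin{equation}\label{eq:FBI2}
\int\lr{FU_j,U}\,dX=-\frac\eps2\int\big\langle\big((\D_{x_j}+i\D_{\xi_j})F\big)U,U\big\rangle\,dX .
\end{equation}
\end{lem}

\begin{proof}
A phase space translation and a dilation reduce \eqref{eq:FBI0} to the case $X=0$, $\eps=1$, with the symbol $\eps^{-n/2}p(X+\sqrt\eps X')$. All derivatives of this symbol are $O(\lr{X'}^n)$. The adjoint of its quantization therefore maps the Gaussian to a function $g$ lying in a bounded subset of $\mathcal S$. Then $\cT g$ is uniformly rapidly decreasing, and $(w,g)=(\cT w,\cT g)$ gives \eqref{eq:FBI0}.

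Differentiation gives $\eps\D_{x_j}U=i\xi_jU+U_j$ and $\eps\D_{\xi_j}U=-iU_j$. Hence $\cT((\eps D_j-\xi_j)w)=-iU_j$, and \eqref{eq:FBI1} follows from Taylor's formula and \eqref{eq:FBI0} with $n=2$. The same identities give $\eps(\D_{x_j}+i\D_{\xi_j})(UU^*)=2U_jU^*$, and \eqref{eq:FBI2} follows by integration by parts.
\end{proof}

Fix $\rho$ with $1/2\le|\bar\xi|\le2$. Take real cutoffs $\chi_1(X)$, $\chi_2(X)$ with small supports in $\{1/4<|\xi|<4\}$, such that $\chi_1=1$ near $\bar X$ and $\chi_2=1$ near $\supp\chi_1$. Extend $\mu$ from a neighborhood of $\supp\chi_2$ to a real compactly supported function, and put $\tilde a=\mu+\chi_2(a-\mu)\in S(1)$. We consider smooth solutions of
\begin{equation}\label{eq:w}
D_tw-\eps^{-1}\Op(\tilde a)w=\lambda\Op(F)w+\Op(e)w_1+g .
\end{equation}
Here $\lambda\ge1$, the symbols $F$ and $e$ stay in a bounded subset of $S(1)$, and $\supp e\subset\supp d\chi_1$.

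\begin{lem}\label{lem:energy}
Assume {\rm(S)} or {\rm(I)} at $\rho$. There are $T,\nu>0$ and a neighborhood $\Omega$ of $\bar X$, all independent of the bounded set, with the following property. For small $\eps$ there is a nonnegative quadratic form $E(t)$ in $w(t)$ such that, for $|t|\le T$,
\[
\|\cT w\|^2_{L^2(\Omega)}\le CE,\qquad
E'\le C\lambda\big(E+\|w\|^2+\|w_1\|^2\big)+C\eps^{-2\nu}\|g\|^2 .
\]
\end{lem}

\begin{proof}[Proof under {\rm(S)}]
Take $n=2k$ and
\[
f_{k+1}=\dots=f_{2k}=t+|X-\bar X|^2-\varrho^2/2 .
\]
These are time functions, since their differential at $\bar Y$ is $dt$. Let $\Omega_j=\{|X-\bar X|<j\varrho\}$. Choose $\varrho$ so small that $\chi_1=1$ on $\Omega_3$ and $[-\varrho,\varrho]\times\overline{\Omega_3}\subset V$, with $V$ from Lemma \ref{lem:Q}. Put $T=\varrho^2/8$ and $\Omega=\Omega_{1/2}$. For a constant $N\geq1$ to be chosen, set
\[
\kappa^2=N\eps,\qquad W=e^{-N\phi}=\prod_j\Big(\frac{\kappa}{f_j+\delta_j}\Big)^N,\qquad \nu=kN .
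\]
Each ratio $\kappa/(f_j+\delta_j)$ lies between $c\kappa$ and $C/\kappa$. For $|t|\le T$ and $j>k$ we have $f_j\le-\varrho^2/8$ on $\Omega$ and $f_j\ge3\varrho^2/8$ outside $\Omega_1$. Therefore
\begin{equation}\label{eq:W}
W\le C\eps^{-\nu}\ \text{ on }\Omega_3,\qquad W\ge c\ \text{ on }\Omega,\qquad W\le C\ \text{ on }\Omega_3\setminus\Omega_1 .
\end{equation}
The inequality $|\arsinh p-\arsinh q|\le2\log(1+|p-q|)$ gives
\begin{equation}\label{eq:temp}
W(t,X)\le C\,W(t,X')\lr{(X-X')/\sqrt\eps}^{4\nu},\qquad X,X'\in\Omega_3 .
\end{equation}

Take $\chi\in C_0^\infty(\Omega_2)$ with $\chi\ge0$ and $\chi=1$ on $\Omega_1$. With $Q$ from Lemma \ref{lem:Q} and $U=\cT w$, define
\[
E=\int\chi W^2\lr{QU,U}\,dX .
\]
The first assertion follows from \eqref{eq:W}. For large $K$, \eqref{eq:temp}, Young's inequality and \eqref{eq:W} give
\begin{equation}\label{eq:err}
\int_{\Omega_2}W^2\big(|U|^2+(\cM_KU)^2\big)\le C\int_{\Omega_3}W^2|U|^2+C\|w\|^2\le C\big(E+\|w\|^2\big).
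\end{equation}
Indeed, the points $X'\notin\Omega_3$ contribute to $\cM_KU$ on $\Omega_2$ a term of $L^2$ norm $O(\eps^{\nu})\|w\|$.

By \eqref{eq:w} and Lemma \ref{lem:FBI}, on $\Omega_2$ we have
\[
\D_tU=\frac i\eps\Big(aU+\sum_j\big((\D_{x_j}-i\D_{\xi_j})a\big)U_j\Big)+i\cT g+O\big(\lambda\cM_KU+\eps^\nu\cM_K\cT w_1\big).
\]
Insert this in $E'$ and apply \eqref{eq:FBI2} to the terms containing $U_j$. Collect the term $iaU/\eps$ and the terms in which $\D_t$ or $\D_{x_j}+i\D_{\xi_j}$ falls on $W^2$. Since
\[
\sum_j(\D_{x_j}+i\D_{\xi_j})\phi\,(\D_{x_j}-i\D_{\xi_j})a=\nabla_X\phi\cdot\nabla_Xa-i\{a,\phi\},
\]
their sum is $2\eps^{-1}\int\chi W^2\re\lr{QMU,U}\,dX$, with $M$ as in \eqref{eq:M}. The terms in which a derivative falls on $Q$ are bounded by $C_1\int\chi W^2\delta^{-1}|U|^2$, where $C_1$ is independent of $N$. All other terms are controlled by \eqref{eq:W} and \eqref{eq:err}. By \eqref{eq:Q},
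\[
E'\le(C_1-2cN)\int\chi W^2\frac{|U|^2}\delta\,dX+C\lambda\big(E+\|w\|^2+\|w_1\|^2\big)+C\eps^{-2\nu}\|g\|^2 .
\]
The constant $c$ is also independent of $N$, so it remains to choose $N\ge C_1/(2c)$.
\end{proof}

\begin{proof}[Proof under {\rm(I)}]
This is a semiclassical version of the involutive case of \cite{MN}. Involutivity shows that $\D_t-H_\mu$ is tangent to $\Sigma'$ and that $\Sigma'\cap\{t=0\}$ is involutive in $\RR^{2d}$. Choose local symplectic coordinates in which the latter is $\{\xi'=0\}$, where $\xi'$ is a part of $\xi$ \cite[Section 21.2]{Ho}. Conjugate by a unitary quantization of this change of coordinates and by the unitary propagator of $\eps D_t-\Op(\mu)$. By Egorov's theorem \cite[Chapter 11]{Zw}, the operator on the left of \eqref{eq:w} becomes
\[
D_t-\eps^{-1}\Op(\hat\chi\hat a)+O_{L^2\to L^2}(1).
\]
Here $\hat\chi$ is a real cutoff with small support, $\hat a=0$ on $\xi'=0$, and the eigenvalues of $\hat a$ are separated by $c|\xi'|$.

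Let $S=\sum\Pi_j^*\Pi_j$, where the $\Pi_j$ are the eigenprojections of $\hat a$. Since $\D_{t,x}^\alpha\hat a=O(|\xi'|)$, contour integration and \eqref{eq:res} give $|\D_{t,x}^\alpha\D_\xi^\beta S|\le C|\xi'|^{-|\beta|}$. Put
\[
Q=I+\chi_3(X)\big(1-\chi_4(\xi'/(N\eps))\big)(S-I).
\]
The cutoffs take values in $[0,1]$, with $\chi_3=1$ on $\supp\hat\chi$ and $\chi_4=1$ near $0$.

In the variable $\zeta=\xi/\eps$ let $\Lambda=(N^2+|\zeta'|^2)^{1/2}$. The metric $g_0=|dx|^2+\Lambda^{-2}|d\zeta|^2$ is slowly varying and temperate, with Planck function $1/\Lambda\le1/N$. Uniformly for $N\eps\le1$ we have $Q,\D_tQ\in S(1,g_0)$ and $\eps^{-1}\hat\chi\hat a\in S(\Lambda,g_0)$. Since $Q\ge1/r$, the Weyl calculus \cite[Sections 18.5, 18.6]{Ho} gives $\Op(Q)\ge1/(2r)-C/N$. Fix $N$ so that this is positive.

The matrix $\eps^{-1}Q\hat\chi\hat a$ is hermitian except where $|\zeta'|\le CN$. Hence the antihermitian part of $\eps^{-1}\Op(Q)\Op(\hat\chi\hat a)$ is bounded on $L^2$. Let $\hat w$ be the conjugated unknown. Then $E=(\Op(Q)\hat w,\hat w)$ is comparable to $\|w\|^2$ and satisfies both assertions, for any $\nu\ge0$.
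\end{proof}

\subsection{Existence and uniqueness}

Extend the coefficients to $\RR^{1+d}$ with all derivatives bounded. Put
\[
\mathcal C_T=\{|t|<T,\ |x|<T\},\qquad
\|u\|_{s,\gamma}^2=\int_{-\infty}^{\bar t}e^{-2\gamma t}\|u(t)\|_{H^s}^2\,dt .
\]

\begin{prop}\label{prop:est}
Under the hypotheses of Theorem \ref{thm:general} there are $T,\nu>0$ with the following property. For each $s\in\RR$ and each bounded set $\mathcal B$ of matrices in $C_b^\infty(\RR^{1+d})$ there is $C$ such that
\begin{equation}\label{eq:est}
\|u\|_{s,\gamma}\le C\|(L+\lambda B)u\|_{s+\nu,\gamma}
\end{equation}
for all $u\in C_0^\infty(\mathcal C_T)$, $B\in\mathcal B$, $\lambda\ge1$, $\gamma\ge C\lambda$ and $\bar t\in\RR$.
\end{prop}

\begin{proof}
Put $P=L+\lambda B$. Passing to the Weyl quantization changes $B$ within a bounded set, so we may write $P=D_t-\eps^{-1}\Op(A')$ with $A'=A-\eps\lambda B$. We assume $\eps\lambda\le\eta$, with $\eta$ small. Let $\psi\in C_0^\infty(\RR^d\setminus0)$ equal $1$ near $\{1/4\le|\xi|\le4\}$. For a large integer $n$ put
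\[
[u]=\|\psi(\eps D)u\|+\eps^n\|u\|_{H^{-n}} .
\]
If $p$ is bounded in $S(1)$ and supported where $1/4\le|\xi|\le4$, then $\|\Op(p)u\|\le C[u]$. If $p$ is bounded in $\mathcal S(\RR^{2d})$, then $\|\Op(p)u\|\le C\eps^{-2n}[u]$.

\emph{Step 1: decoupling.} Fix $\rho$ as in Lemma \ref{lem:energy}, and treat $\eps\lambda$ as an independent small parameter. On $\supp\chi_2$ the spectral projection of $A'$ close to $\Pi$ has the form $G_0J_0$ with $J_0G_0=I$. The matrices $G_0$, $J_0$ and $a_0=J_0A'G_0$ differ from $G$, $J$ and $a$ by $O(\eps\lambda)$. To any prescribed order in $\eps$ we can solve
\[
\eps D_tJ'+J'\#A'-a'\#J'=0,\qquad J'=\sum_j\eps^jJ_j,\quad a'=\sum_j\eps^ja_j,
\]
where $\#$ is the Weyl product. Indeed, each step is an equation
\[
J_jA'-a_0J_j-a_jJ_0=R_j
\]
with $R_j$ known. We take $a_j=-R_jG_0$ and $J_jG_0=0$. On $\operatorname{Ker}J_0$ there remains a Sylvester equation between matrices with disjoint spectra, which has a unique solution.

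Put $w=\Op(\chi_1J')u$ and $F=\chi_2(a'-a)/(\eps\lambda)$. Collect in $e$ the terms of the expansion that contain a derivative of $\chi_1$. If the order is high enough, $w$ satisfies \eqref{eq:w} with $w_1=\psi(\eps D)u$, and
\[
\|w\|+\|w_1\|\le C[u],\qquad \|g\|\le C\big([Pu]+\eps^\nu[u]\big).
\]

\emph{Step 2: one frequency band.} Multiply the differential inequality of Lemma \ref{lem:energy} by $e^{-2\gamma t}$ and integrate up to $\bar t$. For $\gamma\ge C\lambda$ we get
\[
\int^{\bar t}e^{-2\gamma t}E\,dt\le C\int^{\bar t}e^{-2\gamma t}\Big(\eps^{-2\nu}[Pu]^2+\frac\lambda\gamma[u]^2\Big)dt .
\]
For $q\in C_0^\infty(\Omega)$, the calculus and Lemma \ref{lem:FBI} give
\[
\|\Op(q\Pi)u\|\le\|\Op(qG)w\|+C\eps\lambda[u]\le CE^{1/2}+C(\eps\lambda)^{1/2}[u].
\]
Let $\psi_0$ be a Littlewood--Paley function supported in $\{1/2\le|\xi|\le2\}$. For each $\bar\xi$ the projections $\Pi$ add up to $I$. By compactness, finitely many functions $q$ as above, each admissible for all eigenvalues at its $\bar\xi$, add up to $\chi(x)\psi_0(\xi)$ with $\chi=1$ near $0$. This finite covering fixes $T$ and $\nu$ independently of $s$ and $\mathcal B$. For $u\in C_0^\infty(\mathcal C_T)$ we obtain
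\[
\int^{\bar t}e^{-2\gamma t}\|\psi_0(\eps D)u\|^2dt\le C\int^{\bar t}e^{-2\gamma t}\Big(\eps^{-2\nu}[Pu]^2+\Big(\eta+\frac\lambda\gamma\Big)[u]^2\Big)dt .
\]

\emph{Step 3: summation.} Take $n>|s|+\nu$, multiply by $\eps^{-2s}$, and sum over $\eps=2^{-j}\le\eta/\lambda$. The omitted frequencies satisfy $|\xi|\le C\lambda/\eta$. Hence
\[
\|u\|_{s,\gamma}^2\le C\|Pu\|_{s+\nu,\gamma}^2+C\Big(\eta+\frac\lambda\gamma\Big)\|u\|_{s,\gamma}^2+C\frac{\lambda^2}{\eta^2}\|u\|_{s-1,\gamma}^2,
\]
with $C$ independent of small $\eta$. Integration by parts in $t$ gives
\[
\gamma\|u\|_{s-1,\gamma}\le\|D_tu\|_{s-1,\gamma}\le\|Pu\|_{s-1,\gamma}+C\|u\|_{s,\gamma}+C\lambda\|u\|_{s-1,\gamma}.
\]
Choosing first $\eta$ small and then $\gamma/\lambda$ large, we obtain \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with uniqueness. By mollification, \eqref{eq:est} with $s=-\nu-1$ extends to $u\in L^2$ of compact support in $\mathcal C_T$ such that $(L+\lambda B)u\in L^2$. We have
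\[
e^{-\lambda|x|^2}(L+B)e^{\lambda|x|^2}=L+\lambda\Big(\frac B\lambda+2i\sum_jx_jA_j\Big),
\]
and the matrices in parentheses, cut off outside $\mathcal C_T$, form a bounded set. Let $C$ be the corresponding constant, and put $\gamma=C\lambda$ and $\varphi=t+|x|^2/C$. For compactly supported $v\in L^2$ with $(L+B)v\in L^2$ we get
\begin{equation}\label{eq:carl}
\|e^{-\gamma\varphi}v\|_{L^2(\RR;H^{-\nu-1})}\le C\|e^{-\gamma\varphi}(L+B)v\|_{L^2}.
\end{equation}
Choose $T'$ so that $\omega=\{t>-T',\ \varphi<T'\}$ is relatively compact in $\mathcal C_T$. Let $u\in L^2_{\rm loc}(\omega)$ solve $(L+B)u=0$ and vanish in $t<\bar t$, where $|\bar t|<T'$. For $T_1<T'$ apply \eqref{eq:carl} to $v=\chi(\varphi)u$, where $\chi=1$ on $(-\infty,T_1]$ and $\chi=0$ near $T'$. The right side is $O(e^{-\gamma T_1})$. Pairing with test functions supported in $\{\varphi<T_1\}$ and letting $\gamma\to\infty$, we find $u=0$ there. Thus $u=0$ in $\omega$.

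For existence, observe that the hypotheses persist when we take the adjoint and reverse time. Indeed $a$, $S$, $f_j$ become $-a^*$, $S^{-1}$, $-f_j$, evaluated at $(-t,X)$, and the map $(t,\tau)\mapsto(-t,-\tau)$ is symplectic. After enlarging $\nu$ and decreasing $T$ at the outset, Proposition \ref{prop:est} gives
\[
\|v\|_{L^2((\bar t,T);H^{-s-\nu})}\le C_s\|(L+B)^*v\|_{L^2((\bar t,T);H^{-s})},\qquad v\in C_0^\infty(\mathcal C_T).
\]
Let $f\in C_0^\infty(\RR^{1+d})$ vanish in $t<\bar t$. The Hahn--Banach theorem provides $u_s\in L^2(\RR;H^s)$, vanishing in $t<\bar t$, which solves $(L+B)u_s=f$ in $\mathcal C_T$ and has norm at most $C_s\|f\|_{L^2(\RR;H^{s+\nu})}$. By uniqueness, the $u_s$ with $s\ge0$ agree in $\omega$. The equation then gives regularity in $t$, so their common restriction belongs to $C^\infty(\omega)$.
\end{proof}

\begin{rem}
A loss depending on $B$ is described in \cite[Remark 2.16]{Ni}. The principal part of the example given there has a Jordan block at $t=0$, so it lies outside the class considered here.
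\end{rem}

\section{The limits of the results}\label{sec:sharp}

\subsection{Examples}

We use a four-parameter variant of M\'etivier's example \cite{Me}. For $b\in\RR^4$ put $p=b_1+ib_3$, $q=b_2+ib_4$ and
\[
\cA(b)=\sum_{j=1}^4b_j\cA_j=\begin{pmatrix}0&\bar p-q&\bar q+p\\ p&0&0\\ q&0&0\end{pmatrix}.
\]
Then $\det(\tau-\cA(b))=\tau(\tau^2-|b|^2)$. Hence the systems
\begin{align*}
L^{(1)}_\mu&=D_t-\cA(D_x,\,xD_y,\,\mu tD_y,\,0),&&\mu>0,\\
L^{(2)}_c&=D_t+cD_z-\cA(D_x,\,xD_y,\,D_z,\,zD_y),&&c\ge1,
\end{align*}
are transversally strictly hyperbolic. We denote by $\xi,\eta,\zeta$ the variables dual to $x,y,z$.

For $L^{(1)}_\mu$ the manifold $\Sigma=\{t=\tau=x=\xi=0\}$ is symplectic, and Theorem \ref{thm:compatible} applies. The symmetrizer $\sum\Pi_j^*\Pi_j$ has gradient $O(1/|t|)$. By Theorem \ref{thm:general}, the system therefore remains strongly hyperbolic if $\cA$ is multiplied by an arbitrary smooth real function $g(t,x,y)$. Its multiple characteristics then lie over all of $\{g=0\}$, which can be any closed set.

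For $L^{(2)}_c$ we have $\Sigma=\{\tau=x=\xi=z=\zeta=0\}$. At $\rho\in\Sigma$ with $|\bar\eta|=1$,
\[
C(h_\rho)=\big\{\tau=y=\eta=0,\ \ t\ge\big(x^2+\xi^2+(z-ct)^2+\zeta^2\big)^{1/2}\big\}.
\]
If $c>1$, this cone meets $T_\rho\Sigma$ only at $0$, so $L^{(2)}_c$ is strongly hyperbolic. Theorem \ref{thm:Ni} does not apply to it. Indeed $T_\rho\Sigma+\RR H_t$ is symplectic, whereas \eqref{eq:Ni} would place $H^\sigma$ both in this space and in its orthogonal. If $c=1$, then $C(h_\rho)\cap T_\rho\Sigma$ is a single ray in the relative boundary of the cone.

For both families we construct formal solutions, in the manner of \cite{IP}. The vectors $e={}^t(1,i,0)$ and $e'=\frac12(1,-i,i)$ are right and left eigenvectors of $\cA_3$ with eigenvalue $1$, and $e'e=1$. Let $G$ be the inverse of $1-\cA_3$ on $\operatorname{Ker}e'$, extended by $Ge=0$. Put $V=\cA(D_x,x,0,z)$ and $\cH=D_x^2+x^2$. With $p=D_x$ and $q=x+iz$ one checks that $Ve=(1-\cA_3)\,{}^t(0,p,q)$. Since $[p,q]=-i$, it follows that
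\begin{equation}\label{eq:eff}
e'Ve=0,\qquad e'VGVe=\tfrac12(\cH+z^2-i).
\end{equation}
Let $\mathcal F$ be the space of polynomials in $x$ multiplied by $e^{-x^2/2}$. It is stable under $x$ and $D_x$, and $\cH$ is diagonalizable on it with eigenvalues $1,3,5,\dots$. Below, $\chi_0$ is a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{Loss of derivatives}

\begin{theo}\label{thm:loss}
If $L^{(1)}_\mu$ is strongly hyperbolic with loss $\nu$, then $\nu\ge\dfrac1{4\mu}-\dfrac34$.
\end{theo}

\begin{proof}
Take $z=0$ in $V$. On functions $e^{i\eta y}v(\eta^{1/2}t,\eta^{1/2}x)$ the operator acts as $\eta^{1/2}(D_s-\mu s\cA_3-V)$. We look for a formal null solution
\[
v=e^{i\mu s^2/2}s^{i\kappa}\sum_{j\ge0}s^{-j}v_j,\qquad \kappa=\frac{1-i}{2\mu},\qquad v_0=e^{-x^2/2}e,\quad v_j\in\mathcal F^3 .
\]
With $v_{-1}=0$, the equations are
\[
\mu(1-\cA_3)v_{j+1}=Vv_j-\big(\kappa+i(j-1)\big)v_{j-1},\qquad j\ge0 .
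\]
Write $v_j=\alpha_je+v_j^\perp$ with $e'v_j^\perp=0$. The equation of index $0$ is solvable because $e'Ve=0$, and the equation of index $j$ determines $v_{j+1}^\perp$. By \eqref{eq:eff}, the equation of index $j+1$ is solvable if and only if
\[
\Big(ij-\frac{\cH-1}{2\mu}\Big)\alpha_j
\]
equals an expression determined by $\alpha_0,\dots,\alpha_{j-1}$. For $j=0$ that expression is zero and the condition holds. For $j\ge1$ the operator is invertible on $\mathcal F$. So the formal solution exists.

Truncate the sum at an index $K\ge1/(2\mu)$ and multiply by $\chi_0(s)$. Since $|s^{i\kappa}|=s^{1/(2\mu)}$, the error in the equation is bounded, together with its $x$-derivatives. We obtain functions $u_\eta$, vanishing in $t\le0$, with
\[
\|\chi L^{(1)}_\mu u_\eta\|_{L^2(\RR;H^\nu)}\le C\eta^{\nu+1/2},\qquad \|u_\eta\|_{L^2(\omega)}\ge c\,\eta^{1/(4\mu)-1/4},
\]
where $\chi\in C_0^\infty$ equals $1$ on $\omega$. Now use the estimate of Definition \ref{def:wp} with $s=0$ and let $\eta\to\infty$.
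\end{proof}

\subsection{Ill-posedness}

We first record a standard consequence of well-posedness.

\begin{lem}\label{lem:nec}
Let the coefficients of $L$ be smooth in $t$ and polynomial in the space variables. If the Cauchy problem for $L$ is $C^\infty$ well-posed near the origin, there are bounded neighborhoods $\omega_1\subset\omega_2$ of the origin and constants $k,C$ such that
\begin{equation}\label{eq:nec}
\sup_{\omega_1\cap\{t\le\bar t\}}|u|\le C\|Lu\|_{C^k(\omega_2\cap\{t\le\bar t\})}
\end{equation}
for small $\bar t>0$ and all smooth $u$ vanishing in $t\le0$.
\end{lem}

\begin{proof}
Take a cylinder $\omega_2\Subset\omega$. By the closed graph theorem, the solution $\tilde u$ with right side $f$ supported in $\overline{\omega_2}\cap\{t\ge0\}$ satisfies $\sup_{\omega_2}|\tilde u|\le C\|f\|_{C^k}$ for some $k$. Extend $Lu|_{t\le\bar t}$ across $t=\bar t$ by Seeley's method, which controls the $C^k$ norm. Let $f$ be this extension multiplied by a fixed cutoff in $C_0^\infty(\omega_2)$ equal to $1$ near the origin. Holmgren's theorem holds for coefficients continuous in $t$ and analytic in the space variables \cite[Section 21]{Tr}. It gives $\tilde u=u$ in $\omega_1\cap\{t\le\bar t\}$ for a fixed smaller neighborhood $\omega_1$.
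\end{proof}

\begin{theo}\label{thm:touch}
The Cauchy problem for $L^{(2)}_1$ is not $C^\infty$ well-posed near the origin.
\end{theo}

\begin{proof}
On functions $e^{i\eta y}v(\eta^{1/2}t,\eta^{1/2}x,\eta^{1/2}z)$ the operator acts as
\[
\eta^{1/2}\big(D_s+(1-\cA_3)D_z-V\big).
\]
Put $\tau_0=1-i/2$, and define $\varphi$ by $2\tau_0\varphi'(z)=z^2+1-i$ and $\varphi(1)=0$. Then $\varphi'(1)=1$ and $\im\varphi''(1)>0$. So on a small interval $I$ about $1$ we have $\varphi'\ne0$ and $\im\varphi\ge c(z-1)^2$. We look for
\[
v=e^{i\eps\tau_0s+i\varphi(z)/\eps}w,\qquad w=\alpha e+w^\perp,\qquad e'w^\perp=0,
\]
where $\alpha$ and $w^\perp$ are formal power series in $\eps$ with coefficients in $C^\infty(I)\otimes\mathcal F$. The equation is equivalent to
\[
(\eps^{-1}\varphi'+D_z)w^\perp=G(Vw-\eps\tau_0w),\qquad e'Vw^\perp=\eps\tau_0\alpha .
\]
The first relation determines $w^\perp=\eps GVe\,\alpha/\varphi'+O(\eps^2)$ in terms of $\alpha$. By \eqref{eq:eff}, the second becomes $\sum_{j\ge0}\eps^jK_j\alpha=0$. Here the $K_j$ are differential operators preserving $C^\infty(I)\otimes\mathcal F$, with
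\[
K_0=\frac{\cH-1}{2\varphi'},\qquad K_1=-\frac{\cH+z^2-i}{2\varphi'^2}D_z+\text{terms without }D_z .
\]

Write the coefficient of $\eps^j$ in $\alpha$ as $g_j(z)e^{-x^2/2}+\tilde\alpha_j$, with $\tilde\alpha_j$ orthogonal to $e^{-x^2/2}$. The equation of order $j$ determines $\tilde\alpha_j$, provided its component along $e^{-x^2/2}$ vanishes. For $j\ge1$ that condition is a linear first-order differential equation for $g_{j-1}$, with nonvanishing leading term $-(\tau_0/\varphi')D_z$. It is homogeneous for $j=1$. We can therefore solve successively, with $\tilde\alpha_0=0$ and $g_0(1)=1$.

Take $\eps=\eta^{-1/4}$, so that $|e^{i\eps\tau_0s}|=e^{\eta^{1/4}t/2}$. Fix an integer $N$ and truncate $w$ at order $4N$. Multiply by $\chi_0(\eps s)$ and by a cutoff in $C_0^\infty(I)$ equal to $1$ near $z=1$. Call the resulting function $u_\eta$, and put $\bar t=2N\eta^{-1/4}\log\eta$. For $t\le\bar t$ the exponential growth is at most $\eta^N=\eps^{-4N}$, which the truncation error compensates. The cutoff in $z$ gives an error $O(\eta^{-\infty})$, and the exponential is bounded where $\chi_0'\ne0$. Each derivative costs at most a factor $C\eta$. Hence
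\[
\|L^{(2)}_1u_\eta\|_{C^k(\omega_2\cap\{t\le\bar t\})}\le C_N\eta^{k+1}.
\]
On the other hand $|u_\eta|\ge c\,\eta^N$ at the point $t=\bar t$, $x=y=0$, $z=\eta^{-1/2}$. For $N>k+1$ this contradicts \eqref{eq:nec}.
\end{proof}

We finally show that the rate in (S) is optimal. The construction is a resonance of the kind introduced in \cite{CDS}. For wave equations with a singular speed $c(t)$, the analogous threshold $|c'|\le C/t$ is studied in \cite{CDK,GG}.

\begin{theo}\label{thm:rate}
Let $\varpi(t)\ge1$ tend to infinity as $t\downarrow0$. There is a $C^\infty$ system $L=D_t-A(t)D_x$ of size $2\times2$ with the following properties.
\begin{itemize}
\item[\rm(i)] $A(0)=0$, and $L$ is strictly hyperbolic for $t\ne0$. Thus $\Sigma=\{t=\tau=0\}$ is symplectic and $C(h_\rho)\cap T_\rho\Sigma=\{0\}$.
\item[\rm(ii)] There is a symmetrizer with $C^{-1}\le S(t)\le C$ and $|S'(t)|\le C\varpi(|t|)/|t|$.
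\item[\rm(iii)] The Cauchy problem for $L$ is not $C^\infty$ well-posed near the origin.
\end{itemize}
\end{theo}

\begin{proof}
Choose $0<t_n\le e^{-n}$ with $4t_{n+1}<t_n^2$ and $\varpi\ge n^2$ on $(0,2t_n]$. Put
\[
I_n=[t_n^2,t_n],\qquad \xi_n=t_n^{-n},\qquad \phi_n=n^2\log t .
\]
Take $\chi_n\in C_0^\infty((t_n^2/2,2t_n))$ with $0\le\chi_n\le1$, $\chi_n=1$ on $I_n$ and $|\chi_n^{(j)}|\le C_jt^{-j}$. Let $\alpha_0\ge0$ be a smooth function whose zero set is $\{0\}\cup\bigcup I_n$. Define
\[
p=-\sum_n\chi_n\sin2\phi_n,\qquad
\alpha=\alpha_0+\sum_n\chi_n\frac{\phi_n'}{\xi_n}\Big(1+\frac12\sin4\phi_n\Big),
\]
\[
A=\alpha\begin{pmatrix}0&e^p\\ e^{-p}&0\end{pmatrix},\qquad S=\begin{pmatrix}e^{-p}&0\\0&e^p\end{pmatrix}.
\]
On $\supp\chi_n$ we have $\xi_n^{-1}\le(2t)^{n/2}$ and $n^2\le C/t$. So $\alpha$ is smooth and flat at $0$, while $|p^{(j)}|\le C_j|t|^{-2j}$. Hence $A$ is smooth. Also $\alpha>0$ for $t\ne0$, and $|p'|\le Cn^2/t$ on $\supp\chi_n$. This gives (i) and (ii).

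Let $r_n'/r_n=\phi_n'\cos^22\phi_n$ with $r_n(t_n^2)=1$. Then $r_n$ is comparable to $(t/t_n^2)^{n^2/2}$, uniformly in $n$. Direct substitution shows that
\[
v_n=e^{i\xi_nx}\,r_n\;{}^t\big(e^{p/2}\cos\phi_n,\ ie^{-p/2}\sin\phi_n\big)
\]
solves $Lv_n=0$ for $t\in I_n$. Put $u_n=\chi_0(t/t_n^2)v_n$. For $t\le t_n$ the function $Lu_n$ is supported in $[t_n^2,2t_n^2]$. There $r_n\le C2^{n^2/2}\le C\xi_n$, and for $n\ge3$ each derivative costs at most a factor $C\xi_n$. Thus
\[
\|Lu_n\|_{C^k(\{t\le t_n\})}\le C_k\xi_n^{k+2},\qquad |u_n(t_n,0)|\ge c\,\xi_n^{n/2},
\]
which contradicts \eqref{eq:nec} for large $n$.
\end{proof}

\begin{rem}
By Theorem \ref{thm:rate}, transversal strict hyperbolicity cannot simply be deleted from Theorem \ref{thm:compatible}, even for uniformly symmetrizable systems with symplectic $\Sigma$. We do not characterize the strongly hyperbolic systems among those with an incompatible cone. Geometry alone cannot do so: deleting $-q$ and $+p$ from the first row of $\cA$ turns $L^{(2)}_1$ into a symmetric system with the same determinant.
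\end{rem}

\end{document}
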